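\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\ts}{ts}

\begin{document}

\begin{frontmatter}
\title{Induced grid minors and \NP-hardness of computing the rank of a divisor on a prescribed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiss and T\'othm\'er\'esz showed that the Baker--Norine rank is \NP-hard to compute. Their reduction builds a graph for each instance. We show that the graph can be prescribed in advance: on every connected simple graph with a polynomially large induced grid minor, the instance can be encoded in the divisor alone.

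Hence the rank is \NP-hard on square grids and on hypercubes. Under randomized reductions, it is \NP-hard on every constructible family of tropical curves of polynomial treewidth, whatever their rational edge lengths. For an arbitrary class of bounded degree, or one that excludes a minor, polynomial treewidth is exactly what rules out running time $2^{n^{o(1)}}$, under a standard assumption on circuit size. We also show that the rank is hard to approximate on every constructible family of bounded-degree expanders.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Baker and Norine \cite{BN} proved a Riemann--Roch theorem for finite graphs. The role of the dimension of a linear system is played there by the \emph{rank} of a divisor, a quantity that can also be described by chip-firing.

Let us recall what is known about its complexity. The rank can be computed in polynomial time on graphs with a fixed number of vertices \cite{Man} and on complete graphs \cite{CL}, and it can be compared with any fixed constant in polynomial time \cite{BS}. Kiss and T\'othm\'er\'esz \cite{KT} proved that the general problem is \NP-hard, also on simple graphs. B\'erczi, Hoang and T\'othm\'er\'esz \cite{BHT} gave a reduction from target set selection. They deduced that the rank is hard to approximate within $2^{\log^{1-\varepsilon}n}$, and within $n^{1/4-\varepsilon}$ under the planted dense subgraph conjecture. They also asked about graphs of bounded degree. Both reductions produce specially designed graphs, so they say nothing about a family given beforehand, such as the square grids.

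Our aim is to prove hardness when we have no control over the graph. We show that a large induced grid minor is all that is needed. The rest of the graph is arbitrary, and we never delete, add or subdivide an edge of it. For graphs of bounded degree, for graphs excluding a fixed minor and for tropical curves, the hypothesis amounts to large treewidth. Hardness results for all constructible families of large treewidth are known in other areas, see for example \cite{ABS}.

The main difficulty is that a chip may be used many times. After triggering one gadget, it can travel through the part of the graph that we do not control and trigger another. In \cite{BHT}, repeated firing is prevented by a new vertex, joined to every other vertex by many parallel edges. We cannot add such a vertex. Instead we build a planar clock from many parallel paths. The clock forces the relevant firings into a time interval of length one, and a counting argument shows that the rest of the graph is of no help within such an interval.

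The results are stated in Section \ref{ss:results}. Section \ref{s:tools} contains the counting argument, and Section \ref{s:main} proves the main theorem. Section \ref{s:approx} deals with approximation, and Section \ref{s:tw} with graphs of small treewidth.

\section{Preliminaries}

\subsection{Basic notations}

The letter $G$ always denotes a connected simple graph, and $n$ is its number of vertices. We write $N(v)$ for the set of neighbors of $v$, $d(v)$ for its degree, and $d^-(v)$ for its indegree in a given orientation. For $A\subseteq V(G)$, let $e(A)$ be the number of edges inside $A$ and $\varrho(A)$ the number of arcs entering $A$. For a function $h$ on the vertices, $h(A)=\sum_{v\in A}h(v)$. The minimum size of a vertex cover of a graph $F$ is $\vc(F)$.

An \emph{induced minor model} of a graph $H$ in $G$ is a family of disjoint, nonempty, connected \emph{branch sets} $B_w\subseteq V(G)$, $w\in V(H)$, such that distinct sets $B_w$ and $B_{w'}$ are joined by an edge if and only if $ww'\in E(H)$. The \emph{$k$-grid} is the Cartesian product of two paths on $k$ vertices.

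\subsection{Divisors and chip-firing}

A \emph{divisor} is a function $f\colon V(G)\to\mathbb Z$, and its degree is $\deg f=f(V(G))$. It is \emph{effective} if $f\ge0$, and then we also write $|f|$ for its degree. Let $(Lz)(v)=\sum_{u\in N(v)}(z(u)-z(v))$. We call $f$ \emph{winnable} if $f+Lz$ is effective for some integer vector $z$. The rank is defined by
\[
\rank(f)+1=\min\{|y| : y\text{ is effective and }f-y\text{ is not winnable}\}.
\]
If $f\le d-1$, then $x=d-1-f$ is a chip-distribution. In this case $\rank(f)+1$ equals $\dist(x)$, the least number of chips whose addition makes $x$ non-terminating \cite{BN,KT}. The divisors that we construct satisfy $f\le d-1$, so our results on graphs hold for $\dist$ as well.

For a linear order $\prec$ of $V(G)$, let $\nu_\prec(v)=|\{u\in N(v):u\prec v\}|-1$.

\begin{thm}[{\cite[Theorem 3.3]{BN}}]\label{t:BN}
A divisor $f$ is not winnable if and only if $f\le\nu_\prec+Lz$ for some linear order $\prec$ and some integer vector $z$.
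\end{thm}

By a tropical curve we mean a compact connected metric graph. Its treewidth is that of the underlying graph. The rank of a divisor on $G$ equals its rank on the tropical curve obtained by giving each edge of $G$ length one \cite{HKN,Luo}.

\subsection{Hardness results}\label{ss:results}

The following is our main theorem.

\begin{thm}\label{t:main}
There are a constant $c$ and a polynomial time algorithm with the following property. The input is a simple planar graph $F$ with $m$ vertices, none of them isolated, an arbitrary connected simple graph $G$, and an induced minor model of the $cm^2$-grid in $G$. The output is a divisor $f$ on $G$ with $-1\le f\le d-1$ and
\[
\rank(f)=\vc(F)-1 .
\]
\end{thm}

The proof is in Section \ref{s:main}. Recall that computing $\vc(F)$ is \NP-hard for planar graphs \cite{GJS}. Since the rank is easy on complete graphs, the word ``induced'' cannot be omitted unless $\mathbf P=\NP$.

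\begin{coroll}
Computing the rank is \NP-hard on square grids, on square tori, and on hypercubes.
\end{coroll}

\begin{proof}
Only hypercubes need an argument. If $x_1,x_2,\dots$ is a Hamiltonian path of the $k$-cube, then $(x_1,x_1),(x_2,x_1),(x_2,x_2),(x_3,x_2),\dots$ is an induced path of the $2k$-cube. So the $4k$-cube contains an explicit induced $2^k$-grid.
\end{proof}

In two kinds of sparse graphs, large treewidth is known to force a large induced grid minor.

\begin{thm}[\cite{Kor}, \cite{FGT}]\label{t:grids}
There is a function $g(k,\Delta)=O(k^{10}+2^{\Delta^5})$ such that every graph of maximum degree at most $\Delta$ and treewidth at least $g(k,\Delta)$ has the $k$-grid as an induced minor. For each graph $H$ there is a constant $c_H$ such that the same holds for every $H$-minor-free graph of treewidth at least $c_Hk$.
\end{thm}

This gives a dichotomy in which the class need not be closed under any operation.

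\begin{coroll}
Assume that, for some $\gamma>0$ and all large $N$, satisfiability of formulas of length $N$ requires circuits of size $2^{N^\gamma}$. Let $\mathcal C$ be any class of connected simple graphs that has bounded degree or excludes a fixed minor. Then the following are equivalent.
\begin{enumerate}
\item[(i)] The rank can be computed on $\mathcal C$ in time $2^{n^{o(1)}}$ times a polynomial in the length of the input.
\item[(ii)] The graphs in $\mathcal C$ have treewidth $n^{o(1)}$.
\end{enumerate}
\end{coroll}

\begin{proof}
Proposition \ref{p:tw} shows that (ii) implies (i). Suppose that (ii) fails. By Theorem \ref{t:grids}, for some $\eta>0$ infinitely many $G\in\mathcal C$ have an induced grid minor of side at least $n^\eta$. Hard-wire such a graph and its model into a circuit. By Theorem \ref{t:main}, statement (i) would give circuits of size $2^{N^{o(1)}}$ for satisfiability for infinitely many $N$.
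\end{proof}

For tropical curves, no assumption beyond treewidth is needed. We call a sequence of graphs or curves \emph{constructible} if its $k$th member can be written down in time polynomial in $k$. Edge lengths are rational and are written in binary.

\begin{thm}\label{t:trop}
Let $(\Gamma_k)$ be any constructible sequence of tropical curves in which $\Gamma_k$ has treewidth at least $k$. Then computing the rank on these curves is \NP-hard under randomized reductions.
\end{thm}

On graphs without small separators, the first inapproximability bound of \cite{BHT} persists.

\begin{thm}\label{t:exp}
Let $\eta,\varepsilon>0$. Let $(G_k)$ be any constructible sequence of connected simple graphs such that $|V(G_k)|\ge k$ and every balanced separator of $G_k$ has $\Omega(|E(G_k)|^{1/2+\eta})$ vertices. Unless $\NP\subseteq\mathbf{BPP}$, the rank cannot be approximated on these graphs within a factor $2^{\log^{1-\varepsilon}n}$ in polynomial time.
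\end{thm}

This applies, for instance, to every constructible family of bounded-degree expanders. Complete graphs show that $\eta=0$ is not enough.

\section{Schedules and divisors of orientations}\label{s:tools}

It is convenient to merge the order and the integer vector of Theorem \ref{t:BN} into one function. A \emph{schedule} is a function $\phi\colon V(G)\to\mathbb R$ such that $\phi(u)-\phi(v)\notin\mathbb Z$ for every edge $uv$. We think of $\phi$ as time and speak of earlier and later vertices.

\begin{lemma}\label{l:sched}
The divisor $f-y$ is not winnable if and only if some schedule $\phi$ satisfies
\begin{equation}\label{e:sched}
f(v)+1\le y(v)+\sum_{u\in N(v)}\lceil\phi(v)-\phi(u)\rceil\qquad\text{for all }v\in V(G).
\end{equation}
The schedule can be chosen injective and with values in $\frac1{n+1}\mathbb Z$.
\end{lemma}

\begin{proof}
Given $\prec$ and $z$, let $\phi(v)=i/(n+1)-z(v)$, where $v$ is the $i$th vertex of the order. Conversely, given $\phi$, let $z=-\lfloor\phi\rfloor$ and order the vertices by the fractional part of $\phi$, breaking ties arbitrarily. In both cases the sum in \eqref{e:sched} equals $\nu_\prec(v)+1+(Lz)(v)$. Now apply Theorem \ref{t:BN}.
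\end{proof}

All our divisors have the following form.

\begin{definition}\label{d:div}
Let $U\subseteq V(G)$. Fix an orientation of $G$ in which no arc enters $U$ and $G-U$ is acyclic. Fix also a set $M\subseteq U$ of \emph{marked} vertices. The \emph{threshold} $\theta(v)$ is $d^-(v)-1$ if $v$ is marked, and $d^-(v)$ otherwise. The associated divisor is $f=\theta-1$.
\end{definition}

Any orientation of $G[U]$ can be extended in this way. The next three lemmas concern a divisor of this form. The first one bounds its rank from above.

\begin{lemma}\label{l:list}
Let $y$ be effective. Suppose that the vertices of $U$ can be listed so that each $v$ is preceded by at least $\theta(v)-y(v)$ of its neighbors. Then $\rank(f)+1\le|y|$.
\end{lemma}

\begin{proof}
Append the vertices of $G-U$ in a topological order. The resulting order satisfies $f-y\le\nu_\prec$.
\end{proof}

For the lower bounds, let $y$ be effective and let $\phi$ be an injective schedule satisfying \eqref{e:sched}. An \emph{initial set} is a set of the form $\{\phi\le t\}$ or $\{\phi<t\}$. An edge $uv$ is \emph{long} if $|\phi(u)-\phi(v)|\ge1$.

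\begin{lemma}\label{l:cut}
For every initial set $A$, the number of arcs entering $A$ plus the number of long edges between $A$ and its complement is at most $|y|+|M|$.
\end{lemma}

\begin{proof}
Sum \eqref{e:sched} over $A$. The left side is $e(A)+\varrho(A)-|M\cap A|$. On the right side, an edge inside $A$ contributes $1$, and an edge from $v\in A$ to $u\notin A$ contributes $-\lfloor\phi(u)-\phi(v)\rfloor$.
\end{proof}

For $v\in U$, define the \emph{deficiency}
\[
\delta(v)=\theta(v)-|\{u\in N(v)\cap U:\phi(u)<\phi(v)\}| .
\]
It depends only on the order of the vertices of $U$. The following key lemma lets us forget the rest of the graph.

\begin{lemma}\label{l:window}
Let $T\in\mathbb R$, and suppose that $U\cap\{\phi\le T-1\}\subseteq X\subseteq U\cap\{\phi\le T\}$. Then $\delta(X)\le|y|$.
\end{lemma}

\begin{proof}
Redirect each edge inside $U$ from its earlier end to its later end, and keep the other arcs. For an edge $uv$, let $b(u,v)=\lceil\phi(v)-\phi(u)\rceil-1$ if it is now directed from $u$ to $v$, and $b(u,v)=\lceil\phi(v)-\phi(u)\rceil$ otherwise. Then $b(u,v)=-b(v,u)$. With $\delta=0$ outside $U$, inequality \eqref{e:sched} reads
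\[
\delta(v)\le y(v)+\sum_{u\in N(v)}b(u,v).
\]
Sum this over $X'=X\cup(\{\phi\le T\}\setminus U)$. The edges inside $X'$ cancel, so it suffices to show that $b(u,v)\le0$ whenever $u\notin X'$ and $v\in X'$.

This is clear if $\phi(u)>\phi(v)$. Otherwise $\phi(u)<\phi(v)\le T$. As $u\notin X'$, we must have $u\in U$ and $\phi(u)>T-1$. Thus $\lceil\phi(v)-\phi(u)\rceil=1$. The edge is directed from $u$ to $v$, whether or not $v\in U$, and so $b(u,v)=0$.
\end{proof}

Finally, we describe how the set $U$ is found. Let $H$ be a loopless multigraph with degrees between one and three. A \emph{copy} of $H$ in $G$ is an induced subgraph of the following form. Each vertex of $H$ is represented by a \emph{node}, which is a single vertex or, for degree three, possibly a triangle. Each edge is represented by a path between the two nodes. The inner vertices of this path, at least three in number, form its \emph{wire}. The three paths at a triangle end at different vertices. The argument below is standard, compare \cite{AAKST}.

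\begin{lemma}\label{l:copy}
Let $H'$ arise from $H$ by subdividing each edge into at least ten edges. From an induced minor model of $H'$ in $G$, a copy of $H$ can be found in polynomial time. If a subdivision vertex of an edge $e$ is not adjacent to an end of $e$, then its branch set meets the wire of $e$ and no other part of the copy.
\end{lemma}

\begin{proof}
For each edge $e=ww'$, take a shortest path from a neighbor of $B_w$ to a neighbor of $B_{w'}$ inside the branch sets of the subdivision vertices of $e$. These paths are induced and pairwise non-adjacent. Only the first vertex of the path of $e$ has a neighbor in $B_w$.

It remains to join the paths at each $w$. For degree one there is nothing to do, and for degree two we use a shortest connection through $B_w$. For degree three, consider the graph induced by $B_w$ and the first two vertices of each of the three paths. The second vertices $q_1,q_2,q_3$ have degree one in it. Take a shortest $q_1$--$q_2$ path $P$, and a shortest path from $q_3$ to a vertex $z\notin P$ with a neighbor on $P$. If $z$ has one neighbor on $P$, that neighbor is the node. If it has exactly two and they are adjacent, we get a triangle. Otherwise delete the part of $P$ strictly between the first and the last neighbor of $z$, and let $z$ be the node.
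\end{proof}

If $H$ is directed, we direct the paths of the copy accordingly. Each triangle is oriented transitively, so that its vertices with an incoming wire precede those with an outgoing wire. Directed paths of $H$ then lift to directed paths of the copy.

To \emph{insert a valve} in an arc $ab$ of $H$, we replace the arc by an arc $a\alpha$, two parallel arcs $\alpha\beta$ and an arc $\beta b$. The valve consists of $\alpha$, $\beta$ and the parallel arcs. This is the usual one-way gadget of sandpile circuits and of target set selection \cite{MN,Chen}. In a copy, a valve has a first vertex, its \emph{entry}, and a last vertex, its \emph{exit}. The entry has indegree one and two out-neighbors in the valve. The exit has outdegree one and two in-neighbors in the valve.

\section{The rank is \NP-hard on graphs with a large induced grid minor}\label{s:main}

In this section we prove Theorems \ref{t:main} and \ref{t:trop}. Let $F$ be as in Theorem \ref{t:main}, and put $W=20m+1$.

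Compute a visibility representation of $F$ \cite{RT,TT}. In it the vertices are disjoint vertical segments, called \emph{bars}. Each edge is a horizontal segment that joins the bars of its ends and meets no other bar. After trimming the bars and perturbing slightly, we may assume that the bars have distinct abscissas, that each bar runs from its lowest edge to a little above its highest edge, and that the edges and the tops of the bars all have distinct heights.

\begin{definition}
The plane digraph $H$ consists of the following parts (see Figure \ref{f:H}).
\begin{enumerate}
\item Each bar is directed downwards.
\item The segment of each edge of $F$ is a \emph{clause}. It is directed from both ends towards a marked vertex of degree two.
\item Each bar has a \emph{cap}. This is a horizontal segment centered at the top of the bar and directed towards its center. The caps are so short that their projections to the horizontal axis are disjoint. Clauses and caps are called \emph{rails}.
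\item The picture is surrounded by $W$ nested rectangles, the \emph{frames}, directed clockwise.
\item On each side of each bar there is a \emph{bundle} of $W$ vertical \emph{strands}, all crossing the cap of that bar. A strand is directed upwards, from the bottom to the top of the outermost frame, and avoids the marked vertices.
\item A valve is inserted at both ends of each clause, before its first crossing. A valve is also inserted in each strand just before each crossing with a rail.
\item Each crossing is replaced by an arc whose tail receives the two incoming arcs and whose head emits the two outgoing arcs. This arc is shared by the two crossing paths.
\end{enumerate}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,>=stealth]
\draw[->] (9,0)--(0,0); \draw[->] (0,0)--(0,5);
\draw[->] (0,5)--(9,5); \draw[->] (9,5)--(9,0.88);
\draw[->] (9,0)--(9,0.72);
\fill (9,0) circle (2pt) node[right] {$p_1$};
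\fill (9,0.8) circle (2pt) node[right] {$s_1$};
\foreach \x in {1.5,3.5,5.5,7.5} \draw[->,dashed] (\x,0)--(\x,5);
\draw[very thick,->] (1.1,3.6)--(2.5,3.6);
\draw[very thick,->] (3.9,3.6)--(2.5,3.6);
\draw[very thick,->] (5.1,4.1)--(6.5,4.1);
\draw[very thick,->] (7.9,4.1)--(6.5,4.1);
\draw[very thick,->] (2.5,3.6)--(2.5,2)--(4.42,2);
\draw[very thick,->] (6.5,4.1)--(6.5,2)--(4.58,2);
\fill (4.5,2) circle (2pt);
\node at (4.5,2.35) {$C_e$};
\node at (2.5,3.95) {$C_u$};
\node at (6.5,4.45) {$C_v$};
\foreach \x/\y in {3/2,6/2,3.5/1.5,5.5/1.5,1.5/3.1,3.5/3.1,5.5/3.6,7.5/3.6}
  \draw[fill=white] (\x,\y) circle (4pt);
\end{tikzpicture}
\caption{The construction for a single edge $e=uv$, drawn with $W=1$. Strands are dashed and valves are white circles. The arc $p_1s_1$ is the one that is reversed in the copy.}\label{f:H}
\end{figure}

The digraph $H$ has maximum degree three. The picture uses $O(m^2)$ vertical and $O(m)$ horizontal lines, and the last two steps need only detours of constant size. After scaling by a constant, we obtain a subdivision of $H$ as an induced subgraph of the $cm^2$-grid, with every edge subdivided into at least ten edges. Lemma \ref{l:copy} now gives a copy of $H$ in $G$. Let $U$ be its vertex set.

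We direct the copy as in Section \ref{s:tools}, with two further rules.
\begin{itemize}
\item If a strand joins a rail at a triangle, then the vertex at the incoming wire of the strand is first in the triangle. If a strand leaves a rail at a triangle, then the vertex at the outgoing wire of the strand is last.
\item On the wire along the right side of the $i$th frame, choose an arc $s_ip_i$ and reverse it. Within the copy, $p_i$ becomes a source and $s_i$ a sink.
\end{itemize}
Let $M$ consist of the marked vertices of the clauses. Extend the orientation to $G$ and let $f$ be the divisor of Definition \ref{d:div}. Theorem \ref{t:main} follows from the next statement, which holds for any copy and any of the choices above.

\begin{prop}\label{p:main}
$\rank(f)+1=\vc(F)$.
\end{prop}

\begin{proof}
For $v\in V(F)$, let $C_v$ be the induced path of the copy that follows the cap of $v$. For $e\in E(F)$, let $C_e$ be the induced path that follows the clause of $e$ strictly between its two valves. From now on these paths are the rails. For $w\in C_e$ we have
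\begin{equation}\label{e:clause}
\theta(w)=1+(\text{the number of arcs that enter $C_e$ at $w$ from a strand}).
\end{equation}

First we show that $\rank(f)+1\le\vc(F)$. Let $S$ be a vertex cover. For each $v\in S$, let $y$ have one chip on the first vertex of the topmost wire of the bar of $v$. We list $U$ as required in Lemma \ref{l:list}.

For each $v\in S$, start at this chip and list the bar below it, continuing up to and including the valves of its clauses. Next list the bottom sides of the frames, starting from the vertices $p_i$, from the outermost frame to the innermost. Then treat the rails in increasing order of height. Throughout, the strands are listed up to the current height. A cap is listed along its orientation. At a clause, the exit of at least one of its two valves is already listed, because $S$ is a vertex cover. By \eqref{e:clause}, the whole of $C_e$ can be listed starting from that end. After the last rail, list the left sides of the frames, their top sides from the innermost to the outermost, and their right sides down to the vertices $s_i$. What remains of the bars and of the connections to the clauses can now be listed along the orientation. This proves the upper bound.

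For the other direction, take an effective $y$ with $|y|=\rank(f)+1$ and an injective schedule $\phi$ satisfying \eqref{e:sched}. We know that $|y|\le m$, and $|M|=|E(F)|\le3m$. So the bound in Lemma \ref{l:cut} is at most $4m$. Let $z_e$ be the earliest vertex of $C_e$, and let
\[
T=\max_{e\in E(F)}\phi(z_e).
\]

\begin{claim}\label{c:clock}
\textup{(a)} If $v$ is an end of $e$, then $C_v$ has a vertex later than $z_e$.

\textup{(b)} Every rail has a vertex with $\phi>T-1$.
\end{claim}

\begin{proof}
One of the two bundles at the bar of $v$ crosses $C_e$ and afterwards $C_v$. If (a) failed, each of its $W$ strands would enter the initial set $\{\phi<\phi(z_e)\}$. This contradicts Lemma \ref{l:cut}.

For (b), suppose that a rail $C$ is contained in $\{\phi\le T-1\}$, and choose a bundle that crosses $C$. There is a directed path from $p_i$ to $C$, which follows the $i$th frame and then the $i$th strand of the bundle. Each arc lies on at most two of these $W$ paths. By Lemma \ref{l:cut}, we have $\phi(p_i)\le T-1$ for all but at most $8m$ indices $i$.

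Now take $e$ with $\phi(z_e)=T$, so that $C_e$ is disjoint from $\{\phi<T\}$. There is a directed path from $C_e$ to $s_i$, which follows the $i$th strand of a bundle crossing $C_e$ and then the $i$th frame. As before, $\phi(s_i)\ge T$ for all but at most $8m$ indices $i$.

Hence at least $W-16m>4m$ of the edges $p_is_i$ are long and join $\{\phi<T\}$ to its complement. This again contradicts Lemma \ref{l:cut}.
\end{proof}

For each $e$, move the mark of the clause to $z_e$ and direct $C_e$ towards $z_e$. By \eqref{e:clause}, this does not change $\theta$. We use the new orientation for the rest of the proof. Put
\[
A=U\cap\{\phi\le T\},\qquad Q=\{w\in A:\phi(w)>T-1,\ \delta(w)<0\}.
\]
Call a vertex \emph{charged} if it belongs to $Q$ or is the tail of an arc entering $A$. All marks lie in $A$, so $\delta(A)=\theta(A)-e(A)=\varrho(A)-|E(F)|$. Lemma \ref{l:window} with $X=A\setminus Q$ gives $\delta(A)+|Q|\le|y|$. Therefore
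\begin{equation}\label{e:charged}
\text{there are at most $|y|+|E(F)|$ charged vertices.}
\end{equation}

We now find charged vertices in disjoint \emph{regions}. For $e\in E(F)$, the region $R_e$ consists of $C_e$ and the two valves of the clause. For $v\in V(F)$, the region $R_v$ consists of $C_v$, the bar of $v$, and the wires from the bar to the valves of its clauses. In addition, whenever a strand crosses a rail, we add to the region of that rail the valve just before the crossing and the part of the strand between this valve and the rail. Every vertex of a region, except for the entries of valves, has all its in-neighbors in that region.

Let $e=uv$. Define $Z_{e,u}$ to consist of $z_e$ and of all vertices that have a directed path, inside $R_u\cup R_e$, to the neighbor of $z_e$ on the side of $u$. Define $Z_{e,v}$ in the same way. Then $C_u\subseteq Z_{e,u}$ and $C_v\subseteq Z_{e,v}$. Also $Z_{e,u}\cap Z_{e,v}=\{z_e\}$, since a strand enters $C_e$ at one vertex or at two consecutive vertices.

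\begin{claim}\label{c:charge}
Each of the sets $R_e$, $Z_{e,u}$ and $Z_{e,v}$ contains a charged vertex other than $z_e$.
\end{claim}

\begin{proof}
Let $Z$ be one of these sets. Each $w\in Z\setminus\{z_e\}$ has a directed path to $z_e$ inside $Z$. Moreover, it has more than $\theta(w)$ neighbors in $Z$. Indeed, the entry of a valve has threshold one and two out-neighbors in $Z$. Any other $w$ has all its in-neighbors and at least one out-neighbor in $Z$.

Let $w$ be the latest vertex of $Z$. By Claim \ref{c:clock} and the choice of $z_e$, we have $w\ne z_e$ and $\phi(w)>T-1$. All neighbors of $w$ in $Z$ are earlier than $w$, so $\delta(w)<0$. If $\phi(w)\le T$, then $w\in Q$. Otherwise the directed path from $w$ to $z_e\in A$ has an arc entering $A$, and the tail of this arc is charged.
\end{proof}

Let $S$ be the set of those $v\in V(F)$ for which $R_v$ contains a charged vertex. Let $r$ be the number of edges of $F$ with no end in $S$, so that $|S|+r\ge\vc(F)$. By Claim \ref{c:charge}, every $R_e$ contains a charged vertex. If $e=uv$ has no end in $S$, then $R_e$ contains two, one in $Z_{e,u}$ and one in $Z_{e,v}$. Altogether there are at least $|E(F)|+|S|+r$ charged vertices. Comparing with \eqref{e:charged}, we get $|y|\ge\vc(F)$.
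\end{proof}

\begin{proof}[Proof of Theorem \ref{t:trop}]
The randomized polynomial time algorithm of Chekuri and Chuzhoy \cite{CC} finds a grid minor of side $k^{\Omega(1)}$ in any graph of treewidth at least $k$. Given $F$, take $k=m^{O(1)}$ large enough and find a $cm^2$-grid minor in the underlying graph of $\Gamma_k$. This is the only randomized step.

Rescale $\Gamma_k$ so that all lengths are integers and at least three. Subdivide each edge at distance one from both of its ends. The resulting graph $G$ is simple. It has the grid as an induced minor, because the subdivision vertices of unwanted edges can be left out of the branch sets. Construct $f$ on $G$ as above. Of any two consecutive edges of $G$, one has length one, so we may choose all the edges $s_ip_i$ to have length one.

Let $G'$ be the subdivision of $G$ into edges of length one. It may be exponentially large, but we need it only for the analysis. The copy and the orientation pass to $G'$, and each $s_ip_i$ remains a single edge. The new vertices have indegree one, so the associated divisor is $f$ extended by zeros. By Proposition \ref{p:main}, its rank on $G'$ is $\vc(F)-1$. This is also the rank of $f$ on $\Gamma_k$.
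\end{proof}

\section{The rank is hard to approximate on graphs without small separators}\label{s:approx}

A \emph{network} is a loopless digraph in which each vertex, called a \emph{gate}, has positive indegree, positive outdegree and total degree at most three. Some gates of indegree two are marked. A marked gate becomes active when one of its in-neighbors is active, and any other gate when all of them are. A \emph{target set} is a set of gates whose activation eventually activates all gates. Let $\ts(D)$ be the minimum size of a target set of the network $D$.

Feige and Kogan \cite[Theorem 3.5]{FK} proved that, unless $\mathbf P=\NP$, target set selection on cubic graphs with $m$ vertices and thresholds in $\{1,2\}$ cannot be approximated within $2^{\log^{1-\varepsilon}m}$ for any $\varepsilon>0$. The same holds for networks. To see this, replace each vertex by a monotone circuit of constant size for its threshold function, followed by a fan-out to its neighbors. Activating any of these gates is no better than activating the output gate of the circuit, so the optimum does not change.

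\begin{prop}\label{p:net}
From a network $D$ one can compute in polynomial time a graph $D^*$ with the following property. Given any $G$ and an induced minor model of $D^*$ in $G$, one can compute in polynomial time a divisor $f$ on $G$ with $\rank(f)+1=\ts(D)$.
\end{prop}

\begin{proof}
Let $D$ have $m$ gates. Split each gate $v$ into an arc $v^-v^+$, where $v^-$ keeps the incoming arcs and $v^+$ the outgoing ones. Insert a valve in each original arc, and call the result $H$. To obtain $D^*$, subdivide the edges of $H$ sufficiently often. Then, for each ordered pair of distinct edges, add $2m+1$ new vertices, each adjacent to one subdivision vertex of each of the two edges. These subdivision vertices are all distinct and are not adjacent to vertices of $H$.

Lemma \ref{l:copy} gives a copy of $H$ in $G$, with vertex set $U$. The branch sets of the new vertices and of their neighbors give $2m+1$ paths, called \emph{links}, from each wire to each other wire. The interiors of the links are nonempty, pairwise disjoint and disjoint from $U$. Direct each link forwards, except for its last edge, which is directed out of $U$. For each marked gate $v$, mark the node of $v^-$; if this node is a triangle, mark only its middle vertex. Extend the orientation and define $f$ as in Definition \ref{d:div}.

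Given a target set, put a chip on the first vertex of the wire $v^-v^+$ for each of its gates $v$. A marked node can be listed after either of its incoming wires, and any other node after all of them. So we can list $U$ by following the activation process. By Lemma \ref{l:list}, $\rank(f)+1\le\ts(D)\le m$.

Now take $y$ with $|y|=\rank(f)+1$ and an injective schedule $\phi$ satisfying \eqref{e:sched}. Let $T$ be the largest of the minima of $\phi$ on the wires, attained on the wire $P^*$. No wire $P$ is contained in $\{\phi\le T-1\}$. Otherwise each link from $P^*$ to $P$ would contain an arc entering $\{\phi<T\}$, or its last edge would be a long edge leaving this set. This is impossible by Lemma \ref{l:cut}, as $|y|+|M|\le2m$.

Put
\[
A=U\cap\{\phi\le T-1\},\qquad Q=\{w\in U:T-1<\phi(w)\le T,\ \delta(w)>0\}.
\]
Each component $K$ of $G[A]$ meets at most one node. All thresholds in $U$ are positive, and the last vertex of a triangle has threshold two. Hence $\delta(K)=\theta(K)-e(K)\ge1$. By Lemma \ref{l:window} with $X=A\cup Q$, the number of components plus $|Q|$ is at most $|y|$.

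The \emph{block} of a gate $v$ consists of the nodes of $v^-$ and $v^+$, the nodes of the valves on its outgoing arcs, and all wires entering these nodes. The blocks partition $U$. For each component of $G[A]$, select the block of the node that it meets, or its own block if it meets no node. Select also the block of each vertex of $Q$. At most $|y|$ gates are selected, and it suffices to show that they form a target set.

Suppose not, and let $I$ be the set of gates that remain inactive. Each gate of $I$ has an in-neighbor in $I$, and a marked one has both. Take the wires that lead from one block of $I$ to another. Let $J$ consist of all vertices reachable from such a wire within its block. Then every vertex of $J$ has an in-neighbor in $J$. Its out-neighbors in $U$ are also in $J$, unless it is the exit of a valve. Exits and marked vertices in $J$ have both in-neighbors in $J$. In every case, a vertex $w\in J$ has fewer than $\theta(w)$ neighbors in $U\setminus J$.

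Consequently, the earliest vertex $w$ of $J$ has $\delta(w)>0$. Since $J$ contains a whole wire, $\phi(w)\le T$, and so $w\in A\cup Q$. The set $J$ and the end nodes of its wires lie in blocks of $I$. Thus $w$ causes a gate of $I$ to be selected, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
Korhonen and Lokshtanov \cite{KL} gave a randomized polynomial time algorithm that, for graphs $G$ and $H$, returns either an induced minor model of $H$ in $G$ or a balanced separator of $G$ of size at most $|V(H)|^{O(1)}\sqrt{|E(G)|}$. For a network $D$ with $m$ gates, apply it to $G_k$ and $D^*$, with $k=m^{O(1)}$ so large that the second outcome is impossible. Then use Proposition \ref{p:net}. As $n=m^{O(1)}$, we have $2^{\log^{1-\varepsilon}n}\le2^{\log^{1-\varepsilon/2}m}$ for large $m$, and the theorem follows from the hardness of approximating $\ts(D)$.
\end{proof}

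\section{Computability on graphs of small treewidth}\label{s:tw}

It remains to justify the easy half of the dichotomy. It is a routine consequence of Lemma \ref{l:sched}.

\begin{prop}\label{p:tw}
On a connected simple graph of treewidth $w$, the rank can be computed in time $n^{O(w)}$ plus a polynomial in the length of the input.
\end{prop}

\begin{proof}
If $\deg f>2|E(G)|$, the Riemann--Roch theorem gives the rank. Otherwise compute a reduced divisor equivalent to $f$ in polynomial time \cite{BS}. Either it shows that the rank is $-1$, or we may assume that $f$ is effective. By Lemma \ref{l:sched},
\[
\rank(f)+1=\min_\phi\sum_{v\in V(G)}\max\Bigl\{0,\ f(v)+1-\sum_{u\in N(v)}\lceil\phi(v)-\phi(u)\rceil\Bigr\},
\]
where $\phi$ ranges over the schedules with values in $\frac1{n+1}\mathbb Z$.

Take an optimal pair $y,\phi$, so that $|y|\le\deg f+1=O(n^2)$. Summing \eqref{e:sched} over an initial set that separates the ends of an edge $uv$ gives $|\phi(u)-\phi(v)|\le|y|+|E(G)|+1$. After a translation, all values of $\phi$ therefore lie in a fixed set of $O(n^4)$ numbers.

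Find a tree decomposition of width $w$ in time $n^{O(w)}$ \cite{ACP}, and minimize by dynamic programming, processing each edge once. For each vertex $v$ of a bag, the state records $\phi(v)$ and the part of the inner sum that comes from the processed edges. The term of $v$ is added when $v$ is forgotten. There are $n^{O(w)}$ states for each bag.
\end{proof}

\begin{remark}
Our results do not settle every sparse class. There are graphs of bounded degeneracy that have polynomial treewidth but no large induced grid minor. We do not know whether the rank is hard on every family of this kind.
\end{remark}

\end{document}
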